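\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem{alemma}{Lemma}[section]

\newcommand{\Proc}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\loopof}{\mathrm{loop}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\past}{{\downarrow}}
\newcommand{\absby}{\trianglelefteq}

\title{Landweber's Theorem for Asynchronous Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

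\begin{document}
\maketitle

\begin{abstract}
Asynchronous automata are a basic finite-state model of distributed
computation over Mazurkiewicz traces. Deterministic ones with Muller
acceptance capture all recognisable languages of finite and infinite
traces. We determine which of these languages can be accepted with a
deterministic B\"uchi condition, over an arbitrary distributed alphabet
and with no assumption on which processes run forever. The answer is a
closure property of the loops of any Muller automaton for the language,
with respect to a relation that we call absorption. We show that a
single finite automaton serves for all acceptance tables, and that
unbounded local memory gives no further power. Membership in the class
is \textsc{PSpace}-complete, and polynomial for a fixed number of
processes. The same method decides separation, and every level of the
difference hierarchy over the class. Finally, the topological form of
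Landweber's theorem carries over from words exactly when the dependence
relation is transitive.
\end{abstract}

\section{Introduction}

For automata on infinite objects, a standard question is how simple the
acceptance condition can be made while keeping the automaton
deterministic. For infinite words the answer is well known.
Deterministic Muller automata accept all $\omega$-regular
languages~\cite{McN}, and deterministic B\"uchi automata accept fewer.
Landweber~\cite{Lan} showed that the language of a deterministic Muller
automaton is deterministic B\"uchi exactly when every loop containing an
accepting loop is accepting, and exactly when the language is
$\Pi^0_2$. In particular, the property is decidable. Wagner~\cite{Wag}
extended this to a hierarchy, measured by chains of loops that are
alternately accepting and rejecting.

In this paper we study the same question for concurrent systems. Runs
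are Mazurkiewicz traces~\cite{Book}, and the machines are Zielonka's
asynchronous automata~\cite{Zie}, in which finitely many processes
exchange information when they perform a joint action. Gastin and
Petit~\cite{GP} introduced B\"uchi and Muller conditions for infinite
traces, in terms of the local states that each component repeats.
Diekert and Muscholl~\cite{DM94} then proved the analogue of McNaughton's
theorem.

The analogue of Landweber's theorem has been harder to obtain. A process
may stop, or lose contact with the others, and it cannot tell that this
has happened. Earlier work removes the difficulty by changing the model
or by restricting the traces. The deterministic languages
of~\cite{DM94,Mus} are matched with automata through a modified B\"uchi
condition, and a correspondence with a classical model was left open
there (see the account in~\cite{CG}). Diekert and Muscholl~\cite{DM12}
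give a topological characterisation for traces whose infinite part is
carried by a set of interacting processes fixed in advance.
Chaturvedi~\cite{Cha} captures limits of recognisable languages by
synchronisation-aware automata, whose acceptance condition has the set
of live processes as a parameter. Chaturvedi and Gelderie~\cite{CG} work
with sequential automata that read linearisations.

As far as we know, the basic questions about the original model have
remained open. Which recognisable languages are accepted by
deterministic asynchronous B\"uchi automata? Is this decidable? Does the
answer depend on how actions are assigned to processes? Is it determined
by the Borel level of the language?

We answer all four. The main notion is a relation between the loops of
an asynchronous automaton. A loop \emph{absorbs} another if the second
can be reached and followed from the first in such a way that no single
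process sees the first loop being left. The system as a whole may leave
it for good, through concurrent steps each of which could be undone on
its own. We prove that a language is deterministic B\"uchi if and only if
every loop that absorbs an accepting loop is accepting.

The condition is necessary even for processes with unbounded memory. For
sufficiency we construct a finite automaton that does not depend on the
acceptance table and is, for this purpose, as informative as any
distributed observer. Both arguments apply to separation and to chains
of any length. They therefore also give a Wagner-style description of
the whole difference hierarchy over deterministic B\"uchi languages.

From the characterisation we derive that the problem is
\textsc{PSpace}-complete for deterministic Muller automata as input, and
polynomial when the number of processes is fixed. The class depends only
on the dependence relation and is the same for asynchronous cellular
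automata. It coincides with the recognisable $\Pi^0_2$ languages if and
only if dependence is transitive.

The paper is organised as follows. \S\ref{se:prelim} recalls traces and
asynchronous automata. \S\ref{se:loops} introduces absorption and states
the characterisation. \S\ref{se:consequences} treats algorithms, other
automaton models and topology. \S\ref{se:conclusions} discusses related
work and remaining questions. All proofs are in the appendices.

\section{Traces and Asynchronous Automata}
\label{se:prelim}

This section fixes the model. We also introduce observations, which
describe what a distributed device can learn about a run, whatever its
memory.

\paragraph{Notation.}
We fix a finite alphabet $\Sigma$, a finite set $\Proc$ of processes and
a nonempty set $\dom(a)\subseteq\Proc$ for each letter $a$. We assume
that each set $\Sigma_p=\{a\mid p\in\dom(a)\}$ is nonempty, and we write
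$\dom(C)=\bigcup_{a\in C}\dom(a)$. Two letters are \emph{dependent} if
their domains meet. A set of letters is a \emph{clique}, or is
\emph{connected}, if it is so in the graph of this relation. For a tuple
$g$ indexed by $\Proc$ and $P\subseteq\Proc$, the restriction of $g$ to
$P$ is $g_P$. For a set $K$ of tuples, $K_P=\{g_P\mid g\in K\}$. We write
$g_p$ and $K_p$ when $P=\{p\}$.

\subsection{Traces}

\begin{definition}[trace]
A \emph{trace} is a finite or countable $\Sigma$-labelled partial order,
up to isomorphism, such that each event $e$ has a finite past
$\past e=\{e'\mid e'\le e\}$, events with dependent labels are
comparable, and the order is generated by such pairs of events.
\end{definition}

An event labelled $a$ \emph{involves} the processes in $\dom(a)$. Every
finite or infinite word determines a trace, of which it is a
\emph{linearisation}. A \emph{prefix} $u\sqsubseteq t$ is a downward
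closed set of events. If $u$ is finite, then $t=ut'$, where $t'$ consists
of the remaining events. A trace is \emph{prime} if it has a greatest
event, so the prime prefixes of $t$ are the sets $\past e$. The letters
of a prime trace form a connected set.

For finite $u$ and $A\subseteq\Sigma$, the \emph{view} $\partial_A(u)$ is
the least prefix of $u$ containing all events with a label in $A$. If $A$
is a clique, the view is empty or prime. We write $\partial_p$ for
$\partial_{\Sigma_p}$.

A property holds for \emph{cofinally many} prefixes of $t$ if every
finite prefix of $t$ extends to a finite prefix with the property. It
holds for \emph{all large} prefixes if it holds for all finite prefixes
extending some fixed finite prefix. For finite $t$, both phrases mean
that it holds for $t$. A set of traces is \emph{recognisable} if its
finite linearisations form a regular language and its infinite ones an
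$\omega$-regular language. Recognisable sets of finite traces are
effectively closed under concatenation~\cite{Book}.

\subsection{Automata and Observations}

\begin{definition}[automaton]
A \emph{(deterministic asynchronous) automaton} has a finite set $S_p$ of
local states for each process, an initial global state
$\iota\in\prod_p S_p$ and, for each letter $a$, a function $\delta_a$
from $\prod_{p\in\dom(a)}S_p$ to itself. Reading $a$ applies $\delta_a$
to the components in $\dom(a)$ and leaves the others unchanged.
\end{definition}

We write $g\cdot u$ for the global state reached from $g$ on the finite
trace $u$. Two finite prefixes of a trace that have the same events
involving $p$ lead to the same state of $p$. A \emph{transition} is a
pair $(a,r)$ with $r\in\prod_{p\in\dom(a)}S_p$. When a trace is read from
$g$, an event $e$ labelled $a$ \emph{uses} the transition $(a,r)$, where
$r=(g\cdot(\past e\setminus\{e\}))_{\dom(a)}$.

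\begin{definition}[observation]
An \emph{observation} $f$ is a finite family of pairs $(A_o,f_o)$, where
$A_o$ is a clique and $f_o$ maps finite traces to a finite set, with
$f_o(u)=f_o(\partial_{A_o}(u))$. We let $\Inf_o(t)$ be the set of values
$c$ such that $f_o(u)=c$ for cofinally many prefixes $u$ of $t$. We write
$s\preceq_f t$ if $\Inf_o(s)\subseteq\Inf_o(t)$ for every $o$.
\end{definition}

The maps $f_o$ need not be computable. Note that $f_o(u)\in\Inf_o(t)$ for
all large prefixes $u$ of $t$.

An automaton $\A$ gives the observation with $A_p=\Sigma_p$ and
$f_p(u)=(\iota\cdot u)_p$, whose preorder we denote by $\preceq_\A$. Here
$\Inf_p(t)$ has its usual meaning. It is the set of states repeated
infinitely often by $p$ if infinitely many events involve $p$, and it
consists of the last state of $p$ otherwise.

\begin{definition}[acceptance~\cite{GP}]
A \emph{table} $\F$ is a set of tuples $(F_p)_{p\in\Proc}$ with
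$F_p\subseteq S_p$. A trace $t$ is \emph{Muller accepted} if
$(\Inf_p(t))_p\in\F$. It is \emph{B\"uchi accepted} if there is
$(F_p)_p\in\F$ with $F_p\subseteq\Inf_p(t)$ for all $p$. The class of
languages that are B\"uchi accepted by some automaton is $\DB$.
\end{definition}

Thus the languages B\"uchi accepted by $\A$, as the table varies, are
exactly the sets that are upward closed for $\preceq_\A$. We call a
language \emph{observable} if it is upward closed for $\preceq_f$, for
some observation $f$. This allows processes with infinitely many states,
as long as acceptance refers to finitely many sets of local states.

\begin{definition}[difference hierarchy]
The \emph{difference} of languages $B_1\supseteq\dots\supseteq B_n$ is
the set of traces that belong to an odd number of them. The class $\DB_n$
consists of such differences with all $B_j\in\DB$.
\end{definition}

In particular $\DB_1=\DB$. On infinite words, this is the hierarchy given
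by the number of priorities of a deterministic parity automaton.

We use two known results. The first is Zielonka's theorem, in the form
provided by asynchronous mappings.

\begin{theorem}[views can be tracked~\cite{Zie,CMZ}]
\label{th:zielonka}
Given recognisable sets $R_1,\dots,R_m$ of finite traces, one can
construct an automaton in which, for every $p$ and every finite $u$, the
state $(\iota\cdot u)_p$ determines which of the sets $R_j$ contain
$\partial_p(u)$.
\end{theorem}

\begin{theorem}[Muller determinisation~\cite{DM94}]
\label{th:muller}
Every recognisable language is Muller accepted by some automaton, which
can be constructed effectively.
\end{theorem}

In~\cite{DM94} the latter is stated for cellular automata, recalled in
\S\ref{ss:models}. The two versions are interchangeable here, since by
Theorem~\ref{th:zielonka} a process in $\dom(a)$ can keep the current
state of the cell $a$.

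\begin{example}[a race]
\label{ex:race}
Let $\dom(a)=\{p\}$, $\dom(b)=\{q\}$ and $\dom(c)=\{p,q\}$. The automaton
$\B_0$ has local states $0$ and $1$ and starts in $00$. The letter $a$
sets $p$ to $1$, the letter $b$ sets $q$ to $1$, and $c$ resets both to
$0$. Let $L_0$ be the set of traces with cofinally many prefixes leading
to $11$. This looks like a B\"uchi condition, but it is imposed on a
global state. We will see that $L_0\notin\DB$.
\end{example}

\section{Loops and B\"uchi Acceptance}
\label{se:loops}

In this section we fix an automaton $\B$ and define its loops and the
absorption relation. We show that every observation is subject to
absorption, and that one finite automaton is subject to nothing else.

\subsection{Loops and Absorption}

For a set $\Theta$ of transitions, let $G_\Theta$ be the graph on global
states with an edge from $g$ to $g\cdot a$ whenever
$(a,g_{\dom(a)})\in\Theta$.

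\begin{definition}[loop]
A \emph{loop} is a pair $\Lambda=(\Theta,K)$, where $K$ is a strongly
connected component of $G_\Theta$ reachable from $\iota$ in $\B$, and
every transition of $\Theta$ gives some edge inside $K$. We allow
$\Theta=\emptyset$, in which case $K$ is a single state. The
\emph{components} of $\Lambda$ are the maximal connected sets of letters
occurring in $\Theta$.
\end{definition}

\begin{lemma}[the loop of a trace]
\label{le:loop}
For every reachable state $g$ and every trace $t$ there is a unique loop
$\loopof_g(t)=(\Theta,K)$ such that $\Theta$ is the set of transitions
used infinitely often when $t$ is read from $g$, and $g\cdot u\in K$ for
all large prefixes $u$ of $t$. Write $\loopof(t)$ for $\loopof_\iota(t)$.
Then:
\begin{enumerate}
\item every loop is $\loopof(t)$ for some $t$;
\item if $\loopof(t)=(\Theta,K)$, then $\Inf_p(t)=K_p$ for all $p$;
\item for every set $\X$ of loops, $L(\X)=\{t\mid\loopof(t)\in\X\}$ is
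recognisable.
\end{enumerate}
\end{lemma}

By Theorem~\ref{th:muller}, every recognisable language is $L(\X)$ for
suitable $\B$ and $\X$. We then call the loops in $\X$ \emph{accepting}
and the others \emph{rejecting}.

\begin{definition}[absorption]
Let $\Lambda=(\Theta,K)$ be a loop and $g\in K$. A finite trace $y$ is
\emph{inside} $\Lambda$ from $g$ if, read from $g$, it uses only
transitions of $\Theta$ and $g\cdot y\in K$. An infinite trace is inside
$\Lambda$ from $g$ if all its finite prefixes are. A trace is
\emph{locally inside} $\Lambda$ from $g$ if all its prime prefixes are
inside $\Lambda$ from $g$.

The loop $\Lambda$ \emph{absorbs} $\Lambda'$, written
$\Lambda'\absby\Lambda$, if for some $g\in K$ there is a trace $s$ that
is locally inside $\Lambda$ from $g$ and has $\loopof_g(s)=\Lambda'$.
\end{definition}

Since $K$ is a strongly connected component, a prefix of a trace inside
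$\Lambda$ is again inside $\Lambda$. On words every nonempty finite
prefix is prime, so absorption is inclusion of loops. In the presence of
concurrency, a loop can absorb another with which it shares no global
state.

\begin{example}[the race, continued]
\label{ex:race2}
Membership in $L_0$ depends only on $\loopof(t)=(\Theta,K)$. If $c$
occurs in $\Theta$, then $t\in L_0$ iff $(c,11)\in\Theta$. Otherwise
$t\in L_0$ iff $K=\{11\}$. So $L_0$ is recognisable.

Let $\Theta_0$ contain all transitions except $(c,11)$. Then
$\Lambda_0=(\Theta_0,\{00,10,01\})$ is a rejecting loop. The prime
prefixes of $ab$ are $a$ and $b$, and both are inside $\Lambda_0$ from
$00$. Hence $\Lambda_0$ absorbs the accepting loop $(\emptyset,\{11\})$.
Likewise, the trace with infinitely many $a$'s, infinitely many $b$'s and
no $c$ shows that $\Lambda_0$ absorbs the accepting loop
$(\{(a,1),(b,1)\},\{11\})$.
\end{example}

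The next result says that no observation can prevent the ordering
imposed by absorption.

\begin{proposition}[realising chains]
\label{pr:realise}
Let $\Lambda_1\absby\dots\absby\Lambda_m$ be loops and let $f$ be an
observation. There are traces $t_1\preceq_f\dots\preceq_f t_m$ with
$\loopof(t_j)=\Lambda_j$ for all $j$.
\end{proposition}

The proof adapts Landweber's argument. On words, one repeatedly follows
the smaller loop until the observer reacts, and then returns to the
larger loop. Here only one observer can be served at a time, since
serving two might make the return impossible. The reactions needed also
vary with the history. We therefore keep a separate schedule for each
possible set of reactions.

\subsection{A Canonical Automaton}

For the converse, each process should report that its view has stayed in
a given loop for some time. A fixed number of rounds is enough.

\begin{definition}[settled trace]
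\label{de:settled}
Let $C$ be a component of $\Lambda=(\Theta,K)$, let $P=\dom(C)$ and let
$N=|\Sigma|$. A finite trace $v$ is \emph{$(\Lambda,C)$-settled} if
$v=v_0w_1\cdots w_N$, where
\begin{enumerate}
\item the set of letters of each $w_j$ is exactly $C$;
\item read from $\iota\cdot v_0$, the trace $w_1\cdots w_N$ uses only
transitions of $\Theta$;
\item both $(\iota\cdot v_0)_P$ and $(\iota\cdot v)_P$ belong to $K_P$.
\end{enumerate}
\end{definition}

The settled traces form a recognisable set. Indeed, fixing the global
states after $v_0,w_1,\dots,w_N$ writes it as a finite union of products
of recognisable sets. So Theorem~\ref{th:zielonka} applies.

\begin{definition}[canonical automaton]
The automaton $\widehat\B$ is the product of $\B$ with an automaton in
which the state of $p$ after $u$ determines the parity of the number of
events of $u$ involving $p$ and, for every loop $\Lambda$ of $\B$ and
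every component $C$ of $\Lambda$, whether $\partial_p(u)$ is
$(\Lambda,C)$-settled.
\end{definition}

\begin{proposition}[the canonical automaton reflects absorption]
\label{pr:reflect}
If $s\preceq_{\widehat\B}t$, then $\loopof(s)\absby\loopof(t)$, where
loops are taken in $\B$.
\end{proposition}

The difficulty is that the processes report settled views at unrelated
moments of $s$. The rounds $w_1,\dots,w_N$ force the views within a
component to overlap, and the overlap yields a single prefix of $s$ from
which absorption can be witnessed.

\subsection{The Characterisation}

A language \emph{separates} $L$ from $L'$ if it contains $L$ and is
disjoint from $L'$.

\begin{theorem}[chains and separation]
\label{th:main}
Let $\X$ and $\Y$ be disjoint sets of loops of $\B$, and let $n\ge1$. The
following are equivalent.
\begin{enumerate}
\item Some language in $\DB_n$ separates $L(\X)$ from $L(\Y)$.
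\item Some difference of $n$ observable languages separates $L(\X)$ from
$L(\Y)$.
\item There is no chain $\Lambda_1\absby\dots\absby\Lambda_{n+1}$ with
$\Lambda_j\in\X$ for odd $j$ and $\Lambda_j\in\Y$ for even $j$.
\end{enumerate}
When they hold, the $n$ languages in (1) can all be B\"uchi accepted by
$\widehat\B$, with computable tables.
\end{theorem}

Taking $n=1$, and for $\Y$ the complement of $\X$, gives the result
announced in the title.

\begin{corollary}[Landweber's theorem for traces]
\label{co:landweber}
Let $L$ be Muller accepted by $\B$ or, more generally, of the form
$L(\X)$. Then $L\in\DB$ iff $L$ is observable iff every loop that absorbs
an accepting loop is accepting.
\end{corollary}

By Example~\ref{ex:race2}, $L_0$ is not in $\DB$, and giving the two
processes infinite memory would not help.

\section{Algorithms, Other Models and Topology}
\label{se:consequences}

We now draw the consequences of Theorem~\ref{th:main}, starting with
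decidability.

\subsection{Deciding Membership}

The input is a distributed alphabet, an automaton with the functions
$\delta_a$ given explicitly, and a Muller table given as a list. Other
presentations of recognisable languages can first be converted by
Theorem~\ref{th:muller}.

\begin{theorem}[complexity]
\label{th:complexity}
Let $L$ be the language Muller accepted by the input automaton.
\begin{enumerate}
\item Given also $n$, deciding whether $L\in\DB_n$ is in \textsc{PSpace}.
The answer is positive for $n=\sum_p|S_p|$, so the least such $n$ is
computable.
\item Deciding whether $L\in\DB$ is \textsc{PSpace}-complete.
\item For a fixed number of processes, $L\in\DB$ is decidable in
polynomial time.
\end{enumerate}
\end{theorem}

The algorithms do not construct $\widehat\B$. They test absorption
directly, by keeping track of which process has the latest information
about which other process.

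\subsection{Cellular Automata and Parameterised Conditions}
\label{ss:models}

A deterministic \emph{asynchronous cellular automaton}~\cite{CMZ,GP} has
one finite-state cell for each letter. Reading $a$ updates the cell $a$,
as a function of the cells of all letters dependent on $a$. The state of
the cell $a$ depends only on $\partial_{\{a\}}(u)$, so the cells form an
observation. B\"uchi acceptance is defined as before, with cells in place
of processes.

\begin{proposition}[independence of the architecture]
\label{pr:cellular}
The class $\DB$ depends only on the dependence relation. It is also the
class of languages B\"uchi accepted by deterministic asynchronous
cellular automata.
\end{proposition}

The acceptance condition can also be given information that no process
has. Let $\kappa$ be a function of the set of letters occurring
infinitely often. Examples are this set itself, the set of processes that
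run forever, and whether the trace is infinite. A \emph{$\kappa$-B\"uchi
automaton} has one table for each value of $\kappa$, and judges a trace
by the table for its value. The value of a trace is determined by its
loop.

\begin{corollary}[parameterised acceptance]
\label{co:param}
The language $L(\X)$ is accepted by a deterministic $\kappa$-B\"uchi
automaton iff every loop that absorbs an accepting loop with the same
value of $\kappa$ is accepting.
\end{corollary}

The last pair of loops in Example~\ref{ex:race2} shows that $L_0$ is not
accepted even when the processes that run forever are known. If only
infinite traces are of interest, one applies Theorem~\ref{th:main} after
removing the loops with $\Theta=\emptyset$ from $\X$ and $\Y$.

\subsection{The Topological Criterion}

Since traces may be finite, we use the Scott topology. A set $U$ is
\emph{open} if it consists of all traces that have a prefix in some given
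set of finite traces. For open $U$ and $V$, let $U\Rightarrow V$ be the
set of traces that are in $V$ or not in $U$. Following~\cite{Sel}, a set
is $\Pi^0_2$ if it is a countable intersection of sets of this form.

\begin{theorem}[when topology suffices]
\label{th:topology}
Every language in $\DB$ is recognisable and $\Pi^0_2$. The converse holds
if and only if the dependence relation is transitive.
\end{theorem}

So the race of Example~\ref{ex:race} is the only kind of obstruction at
the level of alphabets. Once two independent letters have a common
dependent letter, the Borel level no longer determines whether a B\"uchi
condition suffices.

\section{Conclusions}
\label{se:conclusions}

We characterised the languages of deterministic asynchronous B\"uchi
automata by absorption of loops. The characterisation is decidable, is
insensitive to the architecture and to the memory of the processes, and
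extends to separation and to all levels of the difference hierarchy.

The overall plan is that of Landweber~\cite{Lan} and Wagner~\cite{Wag}:
compare loops, diagonalise against a supposed B\"uchi condition, and count
alternations. The argument that extracts a difference from the absence of
long chains is the classical one of Hausdorff. The tracking of latest
information in our algorithm is a centralised version of the gossip
technique of~\cite{Zie,MS}. Polynomial algorithms for the Wagner
hierarchy on words are given in~\cite{WY}. What is new here is the
absorption relation, together with Propositions~\ref{pr:realise}
and~\ref{pr:reflect}.

The closest earlier result is that of Diekert and Muscholl~\cite{DM12}.
It ties recognisable languages of a $G_\delta$ form to deterministic
B\"uchi automata, once the interacting processes that run forever are
prescribed. Our theorem needs no such hypothesis, and
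Theorem~\ref{th:topology} shows that the Borel level alone cannot give
the general answer. The results of~\cite{Cha} go in a different
direction: they strengthen the automata so as to capture limit languages,
whereas we keep the automata and identify their languages.

We have not tried to minimise the size of $\widehat\B$, and the best
possible cost of passing from a Muller to a B\"uchi condition remains to
be found. We also do not treat the finer part of Wagner's hierarchy,
which takes into account reachability between chains.

\appendix

\section{Proofs for Section~\ref{se:loops} (Loops and B\"uchi Acceptance)}

A \emph{$\Theta$-path} is a finite trace that uses only transitions of
$\Theta$ from the state under consideration. It is a
\emph{$\Theta$-cycle} if it returns to that state. If $(\Theta,K)$ is a
loop, then at every $g\in K$ there is a $\Theta$-cycle using all
transitions of $\Theta$. We call it a \emph{tour}. It is empty when
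$\Theta=\emptyset$.

\begin{alemma}[loops are products]
\label{le:product}
Let $\Lambda=(\Theta,K)$ be a loop. The sets $\dom(C)$, for the
components $C$ of $\Lambda$, are pairwise disjoint. A global state $h$
belongs to $K$ iff $h_{\dom(C)}\in K_{\dom(C)}$ for every $C$ and $h$
agrees with the states of $K$ on all remaining processes. Moreover,
$K_{\dom(C)}$ is a strongly connected component of the graph that the
transitions of $\Theta$ with letter in $C$ define on tuples indexed by
$\dom(C)$.
\end{alemma}

\begin{proof}
Letters in different components are not dependent, so their domains are
disjoint. Hence there is a $\Theta$-path from $g$ to $h$ iff there is
one, over the letters of $C$, from $g_{\dom(C)}$ to $h_{\dom(C)}$ for
every $C$, and $g$ and $h$ agree elsewhere. Apply this in both
directions.
\end{proof}

\begin{alemma}[late views]
\label{le:late}
Let $C$ be a connected set of letters, each occurring infinitely often in
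$t$, and let $p\in\dom(C)$. Any finite set of events involving processes
of $\dom(C)$ is contained in $\partial_p(u)$ for all large prefixes $u$
of $t$.
\end{alemma}

\begin{proof}
Let $e$ be such an event. Its label is dependent on some $c_1\in C$. Take
a path $c_1,\dots,c_k$ in $C$ with $p\in\dom(c_k)$. Pasts are finite, so
some event labelled $c_1$ is not below $e$, and it is then above $e$.
Continuing along the path gives an event above $e$ that involves $p$. It
belongs to all large prefixes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:loop}]
Let $\Theta$ be the set of transitions used infinitely often, and let
$u_0$ be a finite prefix outside which only these are used. If
$u_0\sqsubseteq u\sqsubseteq u'$ are finite prefixes, then $g\cdot u'$ is
reachable from $g\cdot u$ in $G_\Theta$. Choose $u_1\sqsupseteq u_0$ so
that the set of states reachable from $g\cdot u_1$ in $G_\Theta$ is
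minimal. Then $g\cdot u$ lies in the strongly connected component $K$ of
$g\cdot u_1$ for all finite $u\sqsupseteq u_1$. Every transition of
$\Theta$ is used after $u_1$, so $(\Theta,K)$ is a loop. Uniqueness is
clear.

(1) Go to a state of $K$ and repeat a tour forever.

(2) Clearly $\Inf_p(t)\subseteq K_p$. If no transition of $\Theta$
involves $p$, then $K_p$ is a singleton and equality follows. Otherwise
let $h\in K$, and follow a tour from $h$ up to its first transition
$(a,r)$ involving $p$. Then $r_p=h_p$. This transition is used by
infinitely many events of $t$, so $h_p\in\Inf_p(t)$.

(3) The loop of a finite trace is given by its last global state. The
loop of an infinite trace is determined by the global edges traversed
infinitely often along any linearisation. So a sequential Muller
automaton accepts the linearisations of $L(\X)$.
\end{proof}

To handle chains, we need to know that a witness of absorption can be
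continued in any way inside the absorbed loop.

\begin{alemma}[flexible witnesses]
\label{le:flexible}
Let $\Lambda'=(\Theta',K')$ and $\Lambda=(\Theta,K)$ satisfy
$\Lambda'\absby\Lambda$. There are $g\in K$ and a finite trace $x$ with
$g\cdot x\in K'$ such that, for every trace $t'$ inside $\Lambda'$ from
$g\cdot x$, the trace $xt'$ is locally inside $\Lambda$ from $g$.
\end{alemma}

\begin{proof}
Let $g$ and $s$ witness the absorption, and let $x$ be a finite prefix of
$s$ with $g\cdot x\in K'$. Every event of $s$ lies in a prime prefix, so
$\Theta'\subseteq\Theta$.

Let $e$ be an event of $xt'$. If $e$ is in $x$, its past is a prime
prefix of $s$ and we are done. Otherwise let $y$ be the past of $e$ in
$t'$. Its letters lie in one component $C$ of $\Lambda'$. Put
$P=\dom(C)$, and let $x_C$ be the least prefix of $x$ containing all
events of $x$ that involve a process of $P$. The rest of $x$ commutes
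with $y$, so the past of $e$ in $xt'$ is a prefix of $x_Cy$. It suffices
to show that $x_Cy$ is inside $\Lambda$ from $g$.

By Lemma~\ref{le:late}, $x_C$ is a prefix of a prime prefix of $s$. Hence
$x_C$ is inside $\Lambda$ from $g$. By Lemma~\ref{le:product}, $y$
extends to a $\Theta'$-cycle at $g\cdot x$ with all letters in $C$. The
states $g\cdot x$ and $g\cdot x_C$ agree on $P$, so this is also a
$\Theta'$-cycle, hence a $\Theta$-cycle, at $g\cdot x_C\in K$. Therefore
$g\cdot x_Cy\in K$, and $x_Cy$ uses only transitions of $\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:realise}]
Write $\Lambda_m=(\Theta,K)$. We prove the following by induction on $m$.
For every finite $z$ with $\iota\cdot z\in K$, the traces can be chosen
so that $t_m=zt'$ with $t'$ inside $\Lambda_m$ from $\iota\cdot z$.

For $m=1$, let $t'$ repeat a tour forever. Now let $m>1$, and take $g$
and $x$ from Lemma~\ref{le:flexible} for
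$\Lambda_{m-1}\absby\Lambda_m$. Consider any finite $z'$ with
$\iota\cdot z'=g$. The induction hypothesis, applied to $z'x$, gives a
chain of traces for $\Lambda_1,\dots,\Lambda_{m-1}$ whose last member has
the form $z's(z')$, where $s(z')$ is locally inside $\Lambda_m$ from $g$.
Fix such a chain for each $z'$, and put
\[
J(z')=\{(o,c)\mid c\in\Inf_o(z's(z'))\}.
\]
These are subsets of a fixed finite set.

For each $(o,c)\in J(z')$ there is a finite $y$ inside $\Lambda_m$ from
$g$ with $f_o(z'y)=c$. Indeed, $f_o(z'u)=c$ for some finite prefix $u$ of
$s(z')$. Take $y=\partial_{A_o}(u)$. Since $A_o$ is a clique, $y$ is
empty or a prime prefix of $s(z')$, so it is inside $\Lambda_m$. The
traces $z'y$ and $z'u$ have the same view for $A_o$, so $f_o(z'y)=c$.

We now build $z_0\sqsubseteq z_1\sqsubseteq\cdots$, all leading to $g$.
We may assume that $f$ has at least one member, so that every $J(z')$ is
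nonempty. For every possible set $J$, fix a cyclic order on its elements
and a pointer into it. Let $z_0$ be $z$ followed by a $\Theta$-path to
$g$. Given $z_k$, let $(o,c)$ be the current element of $J(z_k)$, and
advance the pointer of that set. Choose $y_k$ inside $\Lambda_m$ from $g$
with $f_o(z_ky_k)=c$. Let $z_{k+1}$ be $z_ky_k$, followed by a
$\Theta$-path back to $g$, followed by a tour.

Let $t_m$ be the union of the $z_k$. It has the required form, and its
loop is $\Lambda_m$. Some set $J$ equals $J(z_k)$ for infinitely many
$k$. Each $(o,c)\in J$ is then treated at infinitely many stages $k$, and
the corresponding prefixes $z_ky_k$ are cofinal in $t_m$. Hence
$c\in\Inf_o(t_m)$. For any $k$ with $J(z_k)=J$ we obtain
$z_ks(z_k)\preceq_f t_m$. Appending $t_m$ to the chain fixed for $z_k$
completes the induction.
\end{proof}

The next two lemmas show that late views are settled, and that settled
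views overlap.

\begin{alemma}[late views are settled]
\label{le:settle}
Let $C$ be a component of $\Lambda=\loopof(t)$ and let $p\in\dom(C)$.
Then $\partial_p(u)$ is $(\Lambda,C)$-settled for all large prefixes $u$
of $t$.
\end{alemma}

\begin{proof}
Let $\Lambda=(\Theta,K)$ and $P=\dom(C)$. Write $t=u_0t'$, where $t'$
uses only transitions of $\Theta$ and all finite prefixes extending $u_0$
lead to $K$. The events of $t'$ with label in $C$ form a prefix $t'_C$ of
$t'$, in which every letter of $C$ occurs infinitely often. So $t'_C$ has
a prefix $w_1\cdots w_N$ in which each $w_j$ has set of letters $C$.

By Lemma~\ref{le:late}, for all large $u$ the view $v=\partial_p(u)$
contains all events of $u_0w_1\cdots w_N$ that involve a process of $P$.
Put $v_0=v\cap u_0$. The events of $v$ outside $u_0$ form a prime prefix
of $t'$ that contains $w_1\cdots w_N$, hence a prefix of $t'_C$. Thus
$v=v_0w_1\cdots w_{N-1}(w_Nw')$ for some $w'$ with letters in $C$.

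On $P$, the state after $v_0$ is the state after $u_0$, and the state
after $v$ is the state after $u_0\cup v$. Both belong to $K_P$.
\end{proof}

\begin{alemma}[settled views overlap]
\label{le:overlap}
Let $u$ be finite and let $p,q\in\dom(C)$. If
$\partial_p(u)=v_0w_1\cdots w_N$ as in Definition~\ref{de:settled}, then
$v_0\subseteq\partial_q(u)$.
\end{alemma}

\begin{proof}
The view $\partial_p(u)$ is prime, and its greatest event is not in
$v_0$. Let $e\in v_0$, and take a chain from $e$ to the greatest event in
which consecutive labels are dependent. Let $e'$ be the last event of the
chain that lies in $v_0$. Its label is dependent on some $c_1\in C$.

Take a path $c_1,\dots,c_k$ in $C$ with $k\le N$ and $q\in\dom(c_k)$.
Pick an event $e_j$ labelled $c_j$ in $w_j$, for each $j\le k$. Then
$e\le e'<e_1<\dots<e_k$, and $e_k$ is an event of $u$ that involves $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:reflect}]
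Let $\Lambda=(\Theta,K)$ be the loop of $t$. Call a process \emph{idle}
if it lies in $\dom(C)$ for no component $C$ of $\Lambda$.

\emph{Step 1: what the hypothesis says about $s$.}
An idle process $q$ takes part in finitely many events of $t$. So, in
$\widehat\B$, the set $\Inf_q(t)$ is a singleton and equals $\Inf_q(s)$.
Because of the parity bit, $q$ takes part in finitely many events of $s$.
Its last state in $\B$ is the same for $s$ and $t$, namely the unique
element of $K_q$.

If $p\in\dom(C)$, then by Lemma~\ref{le:settle} every state in
$\Inf_p(t)$ reports a $(\Lambda,C)$-settled view. The same therefore
holds for every state in $\Inf_p(s)$.

We can thus fix a finite prefix $u$ of $s$ that contains all events
involving idle processes and has the following property.
\begin{itemize}
\item[$(*)$] For every component $C$, every $p\in\dom(C)$ and every
finite $u'$ with $u\sqsubseteq u'\sqsubseteq s$, the view
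$\partial_p(u')$ is $(\Lambda,C)$-settled.
\end{itemize}

\emph{Step 2: a prefix of $s$ that leads to $K$.}
For a component $C$ with $P=\dom(C)$, put
\[
z_C=\bigcap_{p\in P}\partial_p(u).
\]
For each $p\in P$, write $\partial_p(u)=v_0^pw^p$ as in
Definition~\ref{de:settled}, where $w^p$ is the product of the $N$
rounds. By Lemma~\ref{le:overlap},
$v_0^p\sqsubseteq z_C\sqsubseteq v_0^pw^p$. The trace $w^p$ leads from
$K_P$ to $K_P$ by transitions of $\Theta$ with letters in $C$. By
Lemma~\ref{le:product},
\[
(\iota\cdot z_C)_P\in K_P .
\]

Let $E_C$ be the set of events of $u$ that involve a process of $P$ and
are not in $z_C$. An event of $E_C$ involving $p$ lies in $w^p$. So it
has its label in $C$, uses a transition of $\Theta$, and involves only
processes of $P$. A later event of $u$ with a dependent label therefore
involves a process of $P$, and it is not in the prefix $z_C$. Hence $E_C$
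is upward closed in $u$.

It follows that $z=u\setminus\bigcup_C E_C$ is a prefix. For each $C$,
the prefixes $z$ and $z_C$ have the same events involving processes of
$\dom(C)$. Also, $z$ contains all events involving idle processes. By
Lemma~\ref{le:product}, the state $g=\iota\cdot z$ belongs to $K$.

\emph{Step 3: the rest of $s$ is locally inside $\Lambda$.}
Write $s=zs'$, and let $e$ be an event of $s'$. It involves some
$p\in\dom(C)$, for some component $C$. If $e\in u$, then $e\in E_C$. If
$e\notin u$, then $e$ is the greatest event of
$\partial_p(u\cup\past e)$, which is settled by $(*)$. In both cases $e$
has its label in $C$ and uses a transition of $\Theta$. So all events of
$s'$ use transitions of $\Theta$.

With $e$, $p$ and $C$ as above, let $P=\dom(C)$ and
$v=\partial_p(u\cup\past e)$. Then $y=v\setminus z$ is a prime prefix of
$s'$ containing $e$, so its letters lie in $C$. We have
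$z_C\sqsubseteq\partial_p(u)\sqsubseteq v$. Hence $zy$ and $v$ have the
same events involving processes of $P$, and
\[
(g\cdot y)_P=(\iota\cdot v)_P\in K_P
\]
by $(*)$. Outside $P$, the state $g\cdot y$ agrees with $g$. By
Lemma~\ref{le:product}, $y$ is inside $\Lambda$ from $g$. So is its
prefix, the past of $e$ in $s'$.

Thus $s'$ is locally inside $\Lambda$ from $g$, and
$\loopof_g(s')=\loopof(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1)$\Rightarrow$(2). Languages in $\DB$ are observable.

(2)$\Rightarrow$(3). Let the difference of
$B_1\supseteq\dots\supseteq B_n$ be a separator. Putting their
observations together, we get one observation $f$ for which all $B_j$ are
upward closed. Let $\nu(t)\le n$ be the number of $B_j$ that contain $t$.
Then $\nu$ is monotone for $\preceq_f$, odd on $L(\X)$ and even on
$L(\Y)$. A chain as in (3) would give, by Proposition~\ref{pr:realise},
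traces with $1\le\nu(t_1)<\dots<\nu(t_{n+1})\le n$. This is impossible.

(3)$\Rightarrow$(1). Call
$t_1\preceq_{\widehat\B}\dots\preceq_{\widehat\B}t_j$ an
\emph{alternating sequence} if $t_i\in L(\X)$ for odd $i$ and
$t_i\in L(\Y)$ for even $i$. By Proposition~\ref{pr:reflect} and (3),
alternating sequences have length at most $n$.

Let $B_j$ be the set of traces $t$ such that $t_j\preceq_{\widehat\B}t$
for some alternating sequence of length $j$. These sets are decreasing
and upward closed, so they are B\"uchi accepted by $\widehat\B$. Let $j$
be the number of sets $B_1,\dots,B_n$ that contain $t$. If $t\in L(\X)$
and $j$ is even, or if $t\in L(\Y)$ and $j$ is odd, then $t$ extends an
alternating sequence of length $j$. This gives $j+1\le n$ and
$t\in B_{j+1}$, a contradiction. So the difference of the $B_j$ is a
separator.

Finally, the loop of $t$ in $\widehat\B$ determines both its sets
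$\Inf_p(t)$ and its loop in $\B$, and every loop of $\widehat\B$ is the
loop of a trace. So the tables can be computed from the finite list of
loops of $\widehat\B$.
\end{proof}

\section{Proofs for Section~\ref{se:consequences} (Algorithms, Other Models and Topology)}

Fix a loop $\Lambda=(\Theta,K)$ and a state $g\in K$. The \emph{profile}
of a finite trace $x$ consists of
\begin{itemize}
\item the global states $h^p=g\cdot\partial_p(x)$, for $p\in\Proc$;
\item for each $q\in\Proc$, the total preorder on $\Proc$ that compares
processes $p$ by the number of events involving $q$ in $\partial_p(x)$.
\end{itemize}
A profile has polynomial size. It determines the \emph{current state}
$g\cdot x=(h^q_q)_q$.

The profile of $xa$ is computed from that of $x$ as follows. For each
$q$, choose a process $p(q)\in\dom(a)$ that is maximal, among those of
$\dom(a)$, in the preorder of $q$. The union of the views of the
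processes in $\dom(a)$ leads to the state $(h^{p(q)}_q)_q$. Reading $a$
from it gives a state $h$, which is the new $h^p$ for all $p\in\dom(a)$.
In the preorder of $q$, the processes of $\dom(a)$ move to the class of
$p(q)$ if $q\notin\dom(a)$, and to a new top class if $q\in\dom(a)$.
Nothing else changes.

Let $H(\Lambda,g)$ be the graph of those updates in which the transition
used belongs to $\Theta$ and $h\in K$, restricted to the profiles
reachable by such updates from the profile of the empty trace.

\begin{alemma}[testing absorption]
\label{le:test}
A trace is locally inside $\Lambda$ from $g$ iff some, equivalently
every, linearisation of it labels a path of $H(\Lambda,g)$ from the
initial profile. Consequently, $(\Theta',K')\absby\Lambda$ iff, for some
$g\in K$, the graph $H(\Lambda,g)$ has a vertex with current state in
$K'$ and a closed path at that vertex, possibly empty, whose set of
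transitions is $\Theta'$.
\end{alemma}

\begin{proof}
When an event $e$ is read, the state $h$ computed by the update is
$g\cdot\past e$. This proves the first statement.

Given a path to a vertex and a closed path as in the second statement,
following the first and repeating the second gives a witness of
absorption. Conversely, linearise a witness. If it is finite, take its
last profile and the empty path. If it is infinite, some profile recurs.
Two sufficiently late and distant occurrences of it delimit the required
closed path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complexity}]
(1) Represent a loop by $\Theta$ and one state of $K$. This takes
polynomial space. Checking that such a pair represents a loop, testing
membership in $K$, and computing the sets $K_p$ all reduce to
reachability between global states, which is in \textsc{PSpace}. By
Lemma~\ref{le:loop}(2), the sets $K_p$ tell whether the loop is
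accepting. Absorption is in \textsc{PSpace} by Lemma~\ref{le:test}, since
the paths can be guessed one letter at a time. A chain as in
Theorem~\ref{th:main}(3) can be guessed one loop at a time. We conclude
because nondeterministic polynomial space equals \textsc{PSpace}.

If $(\Theta',K')\absby(\Theta,K)$, then $K'_p\subseteq K_p$ for all $p$.
Indeed, the state of $p$ after a finite prefix of the witness is its
state after an empty or prime prefix. If exactly one of the two loops is
accepting, one of these inclusions is strict. So an alternating chain has
at most $\sum_p|S_p|$ members.

(2) Only hardness remains. Take a deterministic Turing machine working on
$m$ tape cells, normalised to accept by halting in a unique configuration
$(h_1,\dots,h_m)$. Process $i\in\{1,\dots,m\}$ stores cell $i$, together
with the control state if the head is there. A letter $i$ has domain
$\{i-1,i,i+1\}\cap\{1,\dots,m\}$. It performs a step of the machine if
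the head is on cell $i$ and the machine has not halted, and otherwise
does nothing. A further process $0$ has two private letters $\alpha$ and
$\beta$, and stores the last one read, initially $\alpha$. The Muller
table has the single tuple $(\{\alpha\},\{h_1\},\dots,\{h_m\})$. The
construction has polynomial size.

If the machine does not accept, the language is empty and belongs to
$\DB$. If it accepts, consider the loop formed by all transitions of
$\alpha$ and $\beta$, with the machine in its accepting configuration.
This loop is rejecting. It absorbs the accepting loop
$(\emptyset,\{(\alpha,h_1,\dots,h_m)\})$, with the empty trace as a
witness. By Corollary~\ref{co:landweber} the language is not in $\DB$.

(3) With a fixed number of processes there are polynomially many global
states and profiles. We first reduce to polynomially many rejecting
loops.

A \emph{box} is a tuple $T=(T_p)_p$ with $T_p\subseteq S_p$, and the box
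of a loop $(\Theta,K)$ is $(K_p)_p$. Restrict the global transition graph
to the reachable states in $\prod_pT_p$. Each strongly connected
component $K$ of this graph, with the set $\Theta$ of all transitions
giving an edge inside it, is a loop. Indeed, edges of $G_\Theta$ do not
leave $\prod_pT_p$, so $K$ is also a strongly connected component of
$G_\Theta$. Call these the \emph{full loops} of $T$. Order loops and
boxes by componentwise inclusion. Every loop whose box is contained in
$T$ is contained in a full loop of $T$.

The \emph{candidates} are the full loops of $(S_p)_p$ and the full loops
of the boxes obtained from a tuple of the table by deleting one local
state. There are polynomially many. We claim that every rejecting loop
$\Lambda$ is contained in a rejecting candidate.

If the full loop of $(S_p)_p$ containing $\Lambda$ is rejecting, we are
done. Otherwise choose an accepting loop that contains $\Lambda$ and has
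a minimal box $F$. Then $F$ is in the table and strictly contains the box
of $\Lambda$. Delete from $F$ a local state that is not in the box of
$\Lambda$, and take the full loop of the resulting box that contains
$\Lambda$. It is a candidate, and it is rejecting by the minimality of
$F$. This proves the claim.

If $\Lambda$ absorbs a loop, so does every loop containing $\Lambda$. It
therefore suffices to test the following, for each rejecting candidate
$\Lambda=(\Theta,K)$, each $g\in K$ and each tuple $F$ of the table: does
some trace locally inside $\Lambda$ from $g$ have a loop with box $F$?

Restrict $H(\Lambda,g)$ to the vertices whose current state lies in
$\prod_pF_p$. By Lemmas~\ref{le:test} and~\ref{le:loop}(2), the answer is
positive iff some strongly connected component of this subgraph, possibly
trivial, shows every element of every $F_p$ among its current states.
This can be checked in polynomial time.
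\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cellular}]
Consider a language B\"uchi accepted by a cellular automaton, or by an
automaton over another distribution with the same dependence relation.
It is recognisable, since the sequential automaton on global states
accepts its linearisations with a Muller condition. It is also
observable. By Theorem~\ref{th:muller} and Corollary~\ref{co:landweber},
it belongs to $\DB$. This proves the first statement and one half of the
second.

For the other half, we simulate an automaton $\A$ by a cellular automaton
$\A'$. The cell $a$ stores the local states of $\dom(a)$ just after the
last occurrence of $a$, or $\bot$ if there has been none. For each letter
$b\ne a$ dependent on $a$, it also stores a counter
$n_{a,b}\in\mathbb{Z}/3$, initially $0$. Reading $a$ sets $n_{a,b}$ to
$n_{b,a}+1$. Thus $n_{a,b}=n_{b,a}+1$ iff $a$ has occurred and no $b$
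follows its last occurrence.

For $p\in\dom(a)$, the cell $a$ can read all cells of $\Sigma_p$. It can
therefore find the last letter that involved $p$, and from it the current
state of $p$. So $\A'$ is well defined.

Say that a tuple $(x_b)_{b\in\Sigma_p}$ of cell states \emph{certifies}
$r\in S_p$ in either of two cases:
\begin{itemize}
\item all $x_b$ store $\bot$, and $r=\iota_p$;
\item some $x_a$ stores $r$ for $p$, and $n_{a,b}=n_{b,a}+1$ for all
other $b\in\Sigma_p$.
\end{itemize}
We claim that $r\in\Inf_p(t)$ in $\A$ iff $r$ is certified by a tuple
with $x_b\in\Inf_b(t)$ for all $b\in\Sigma_p$.

If $r\in\Inf_p(t)$, then cofinally many prefixes give $p$ the state $r$
and give the same tuple of cell states. That tuple certifies $r$.

Conversely, take such a certifying tuple. In the first case no event
involves $p$, and the claim is clear. In the second case, if $a$ occurs
infinitely often, then $x_a$ is written infinitely often, so
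$r\in\Inf_p(t)$. If $a$ occurs finitely often, then $x_a$ is the final
state of its cell. For each other $b\in\Sigma_p$, cofinally many prefixes
then show the pair $(x_a,x_b)$. So no $b$ follows the last $a$ in $t$,
and $r$ is the last state of $p$.

By the claim, $s\preceq_{\A'}t$ implies $s\preceq_\A t$. Every language
B\"uchi accepted by $\A$ is therefore upward closed for $\preceq_{\A'}$,
and is B\"uchi accepted by $\A'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:param}]
For each value $k$ of $\kappa$, let $\X_k$ and $\Y_k$ be the accepting
and the rejecting loops with that value. A $\kappa$-B\"uchi automaton for
$L(\X)$ provides, for each $k$, a language in $\DB$ that separates
$L(\X_k)$ from $L(\Y_k)$. Conversely, if such separators exist, then by
Theorem~\ref{th:main} they can all be accepted by $\widehat\B$, and their
tables form a $\kappa$-B\"uchi automaton. The criterion is condition (3)
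of that theorem for $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:topology}]
Let $R$ be any set of finite traces. The traces with cofinally many
prefixes in $R$ form the intersection, over all finite $u$, of the sets
$U_u\Rightarrow V_u$. Here $U_u$ is the open set generated by $u$, and
$V_u$ is the open set generated by the extensions of $u$ in $R$. So this
set of traces is $\Pi^0_2$.

The $\Pi^0_2$ sets are closed under finite intersections. They are closed
under finite unions as well, because the union of $U\Rightarrow V$ and
$U'\Rightarrow V'$ is $(U\cap U')\Rightarrow(V\cup V')$. A language in
$\DB$ is a finite positive combination of conditions $r\in\Inf_p(t)$, so
it is $\Pi^0_2$. It is recognisable by Lemma~\ref{le:loop}.

\emph{Suppose that dependence is not transitive.}
There are letters $a$ and $b$ that are not dependent, and a letter $c$
dependent on both. Choose $p\in\dom(a)\cap\dom(c)$ and
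$q\in\dom(b)\cap\dom(c)$. Let $a$, $b$ and $c$ act on $p$ and $q$ as in
Example~\ref{ex:race}. Give the other processes a single state, and let
the other letters act as the identity. Define $L_0$ as in that example.

By the first paragraph, $L_0$ is $\Pi^0_2$. The analysis of
Example~\ref{ex:race2} applies, with $\Theta_0$ restricted to the letters
$a$, $b$ and $c$. It shows that $L_0$ is recognisable and that a
rejecting loop absorbs an accepting one. So $L_0\notin\DB$.

\emph{Suppose that dependence is transitive.}
Let $L=L(\X)=\bigcap_m(U_m\Rightarrow V_m)$. Assume that
$\Lambda=(\Theta,K)$ absorbs an accepting loop, with witnesses $g$ and
$s$. By Corollary~\ref{co:landweber}, it suffices to show that $\Lambda$
is accepting.

The dependence classes are cliques with pairwise disjoint domains. Hence
every finite prefix of $s$ is a product of prime prefixes of $s$ that
involve disjoint sets of processes. By Lemma~\ref{le:product}, $s$ is
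inside $\Lambda$ from $g$.

Choose $z_0$ with $\iota\cdot z_0=g$, and a sequence $m_0,m_1,\dots$ in
which every index occurs infinitely often. Suppose that $z_k$ leads to
$g$, so that $z_ks\in L$. If $z_k\in U_{m_k}$, then $z_ks\in V_{m_k}$,
and we choose a finite prefix $x$ of $s$ with $z_kx\in V_{m_k}$.
Otherwise we let $x$ be empty. Let $z_{k+1}$ be $z_kx$, followed by a
$\Theta$-path back to $g$, followed by a tour.

The union $t$ of the $z_k$ has loop $\Lambda$. If $t\in U_m$, then
$z_k\in U_m$ for all large $k$, and so $t\in V_m$ by construction. Hence
$t\in L$, and $\Lambda$ is accepting.
\end{proof}

\end{document}
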